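\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue,linktocpage]{hyperref}

\theoremstyle{plain}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\DR}{{\mathcal D}}
\newcommand{\Ce}{{\mathcal C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Failure of energy quantization\\ for the critical $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $1<p<2$ and all large $N$ we prove that the energies of the solutions to $-\Delta_pu=|u|^{p^*-2}u$ in $\R^N$ do not form a discrete set. As a consequence, on every bounded domain the levels at which the Palais-Smale condition fails have Minkowski dimension one, and every large $c$ lies within $\exp(-e^{\delta c})$ of such a level. The energies accumulate at a solution with finitely many nodal domains and infinite Morse index.
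\end{abstract}

\tableofcontents

\section{Introduction}
For $1<p<N$ we write
$$
\begin{array}{l}
\Delta_pu={\rm div}(|\nabla u|^{p-2}\nabla u),\qquad q=p^*=Np/(N-p),\\[2mm]
\DR^{1,p}(\R^N)=\{u\in L^{q}(\R^N):|\nabla u|\in L^p(\R^N)\},\\[2mm]
\|u\|=\|\nabla u\|_{L^p(\R^N)},\qquad |u|_q=\|u\|_{L^q(\R^N)},\qquad S=\inf_{u\neq0}\|u\|^p/|u|_q^p.
\end{array}
$$
The dilations of $u$ are the functions $t^{N/q}u(t\,\cdot)$, $t>0$; they have the same two norms as $u$. Given a smooth bounded domain $\Omega$ and $a\in L^{N/p}(\Omega)$, consider
$$
\phi(u)=\int_\Omega\Big(\frac{|\nabla u|^p}{p}+a(x)\frac{|u|^p}{p}-\frac{|u|^q}{q}\Big),\qquad
\phi_\infty(u)=\frac{\|u\|^p}{p}-\frac{|u|_q^q}{q},
$$
on $W^{1,p}_0(\Omega)$ and on $\DR^{1,p}(\R^N)$ respectively. The critical points of $\phi_\infty$ are the solutions to
\begin{equation}\label{eq}
-\Delta_pu=|u|^{q-2}u,\qquad u\in\DR^{1,p}(\R^N).
\end{equation}
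This paper is about the sets
\begin{align*}
\mathcal E&=\{\phi_\infty(u):u\neq0\text{ solves (\ref{eq})}\},\\
\mathcal L&=\{c\in\R:\phi\text{ does not satisfy the Palais-Smale condition at level }c\}.
\end{align*}

Struwe's global compactness theorem \cite{St} was extended to the $p$-Laplacian by Mercuri and Willem \cite{MW}, for Palais-Smale sequences whose negative parts tend to zero. The positive solutions to (\ref{eq}) are the Talenti functions \cite{Sc,Ve}, so such a sequence loses an integer multiple of $S^{N/p}/N$ in energy. This quantization provides the intervals of compactness in which min-max arguments work.

A sign-changing sequence may also produce sign-changing solutions, on $\R^N$ or on a half-space, see \cite{MP}. Farina, Mercuri and Willem \cite{FMW} proved that in the radial case the lost energy is still a multiple of $S^{N/p}/N$. They bounded the number of nodal domains of a solution by its energy and, for $p>2$, by its Morse index, and they conjectured that the half-space carries no nontrivial solution. Mercuri has recently proved this conjecture for $N=2$ \cite{M1} and for axially symmetric solutions \cite{M2}. Le \cite{Le} has shown that, for $p\geq2$, entire solutions of finite Morse index have finite energy.

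By \cite[Lemma 2.1]{FMW}, a solution on a half-space extends by zero to a solution of (\ref{eq}). Whether or not the conjecture holds, the energy lost by a Palais-Smale sequence is therefore a finite sum of elements of $\mathcal E$. Conversely, every such sum belongs to $\mathcal L$ (Lemma \ref{sums}). So the amount of compactness available for sign-changing sequences depends on the size of $\mathcal E$. Sign-changing solutions to (\ref{eq}) exist \cite{Di,CL}, and the basic question is whether their energies are discrete.

\subsection{Main results}
We answer this question in the negative. Here $\underline{\dim}_M$ denotes the lower Minkowski (box) dimension.

\begin{theorem}\label{levels}
For every $p\in(1,2)$ there is $N_0$ such that the following holds for $N\geq N_0$, for every bounded domain $\Omega\subset\R^N$ and every $a\in L^{N/p}(\Omega)$.
\begin{itemize}
\item[$i)$] $\mathcal E$ has a bounded subset of positive lower Minkowski dimension.
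\item[$ii)$] $\underline{\dim}_M(\mathcal L\cap[0,c])\to1$ as $c\to\infty$.
\item[$iii)$] There are $\delta,c_0>0$, depending only on $N$ and $p$, such that
$$\dist(c,\mathcal L)\leq\exp(-e^{\delta c})\qquad\text{for all }c\geq c_0.$$
\end{itemize}
\end{theorem}

This is deduced from the existence of a sequence of solutions whose energies converge at an almost exactly known rate. For $1<p<2$ and an integer $m\geq2$, let $\alpha$ be the root greater than $1$ of
$$
m^2(\alpha-1)^2=(m-1)^2\,\alpha\Big(\alpha+\frac{2-p}{p-1}\Big).
$$
Then $\alpha>m$. This number is the degree of the positive homogeneous $p$-harmonic function in a planar sector of opening $\pi/m$ which vanishes on the sides \cite{Ar}. We consider the assumption
$$
\textbf{(H)}\qquad 1<p<2,\quad N\geq8,\quad \sigma_0:=q+\frac2\alpha\ <\ \sigma_1:=p+\frac2{\alpha-1}\ \leq\ 2 .
$$
Writing $N=2n+2+l$ with $l\in\{0,3\}$, we set
$$
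b=\frac{\sigma_0\sigma_1}{\sigma_1-\sigma_0},\qquad b'=\frac{2n}{2n+b}\,b .
$$

\begin{theorem}\label{sequence}
Assume {\bf (H)}. Then (\ref{eq}) has sign-changing solutions $u_k$, $k\geq k_0$, and $U$ such that
\begin{itemize}
\item[$i)$] $\phi_\infty(u_k)$ increases strictly to $\phi_\infty(U)$, and a subsequence of $(u_k)$ converges to $U$ in $\DR^{1,p}(\R^N)$;
\item[$ii)$] for every $\eps>0$ and all large $k$,
$$k^{-b-\eps}\leq\phi_\infty(U)-\phi_\infty(u_k)\leq k^{-b'+\eps}.$$
\end{itemize}
\end{theorem}

\begin{remark}\label{range}
Given $p\in(1,2)$, fix $m\geq1+2/(2-p)$. Then $\sigma_1\leq2$. Since $q\to p$ as $N\to\infty$, {\bf (H)} holds for all large $N$, and $b$ stays bounded. For $p=1.21$ and $m=2$ one has $\alpha=3.544\ldots$, and {\bf (H)} holds for every $N\geq8$.
\end{remark}

For $p<2$ the functional $\phi_\infty$ is not twice differentiable. The next result says that $U$ has infinite Morse index, and is not stable outside any compact set, in a sense which needs no second derivative.

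\begin{theorem}\label{index}
Assume {\bf (H)}. The solution $U$ has exactly $2m$ nodal domains. There is a cone $\Sigma$ of codimension two such that, for every open set $\mathcal O$ meeting $\Sigma$ and every $j\geq1$, some $j$-dimensional subspace $V$ of $C^\infty_c(\mathcal O)$ satisfies
$$\phi_\infty(U+\psi)<\phi_\infty(U)\qquad\text{for all small }\psi\in V\setminus\{0\}.$$
\end{theorem}

The idea is as follows. The nodal domains of $U$ meet along an edge $\Sigma$, where $U$ vanishes to order $\alpha$. Add to $U$ a perturbation of height $t$ and frequency $k$ along $\Sigma$. The $L^q$ term increases by about $t^q|\{|U|<t\}|\approx t^{\sigma_0}$, and the gradient term by about $(kt)^p|\{|\nabla U|<kt\}|\approx(kt)^{\sigma_1}$. If $\sigma_0<\sigma_1$, the problem behaves along $\Sigma$ like a sublinear one, although $q>p$. The best choice of $t$ lowers the energy by about $k^{-b}$. Most of the work goes into showing that, in a suitable symmetry class, the energy cannot be lowered much more.

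Accumulating critical values are a classical feature of even sublinear functionals \cite{Cl}. Brasco and Franzina \cite{BF} found a non-discrete spectrum for a sublinear problem on a set with infinitely many components. For the related question of the discreteness of the spectrum of $\Delta_p$ we refer to \cite{FPS}. Our use of symmetry to restore compactness follows Ding \cite{Di} and Clapp and Lopez Rios \cite{CL}, and the comparison of symmetry classes by stretching an angle goes back to Coffman \cite{Co} and Li \cite{Li}.

\begin{remark}
We do not settle the half-space conjecture of \cite{FMW}, and our results do not depend on it. The mechanism above requires $q<2$, see Remark \ref{finite}. We do not know whether $\mathcal E$ is discrete when $q\geq2$.
\end{remark}

From now on {\bf (H)} is assumed, so that $1<p<q<2$. Constants $c,C>0$ may depend on $N,p,m$. We use freely the interior $C^{1,\beta}$ estimates for bounded functions with bounded $p$-Laplacian \cite{DB,To}, and the strong maximum principle and Hopf's lemma \cite{Va}. Solutions to (\ref{eq}) are locally bounded \cite[Appendix E]{Pe}, hence $C^1$.

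\section{Symmetry classes and least energy solutions}\label{classes}
We write $x=(Z,x')$, with $Z\in\CC^n$ and $x'=(\zeta,y)\in\CC\times\R^l$. Note that $n\geq2$. Set
$$
Q=Z_1^2+\dots+Z_n^2,\qquad P={\rm Im}\,Q^m,\qquad \kappa x=(\bar Z,x'),\qquad R_tx=(Z,e^{it}\zeta,y).
$$
Let $G$ be the group acting on $Z$ which is generated by the real orthogonal group $O(n)$ and by $Z\mapsto e^{i\pi/m}Z$. The numbers $|Z|$ and $Q$ determine the Gram matrix of ${\rm Re}\,Z$ and ${\rm Im}\,Z$. Hence a function is $G$-invariant if and only if it depends on $Z$ only through $|Z|$ and $Q^m$. For such a function we put
$$
u_o=\tfrac12(u-u\circ\kappa),\qquad u_e=\tfrac12(u+u\circ\kappa).
$$
If $u$ is continuous, then $u_o=0$ on $\{P=0\}$. The set $\{P\neq0\}$ has $2m$ components. They are the images of the chamber $\mathcal W=\{0<\arg Q<\pi/m\}$ under $G$ and $\kappa$.

Let $X$ be the space of $G$-invariant functions in $\DR^{1,p}(\R^N)$ which are radial in $y$. For integers $k\geq1$ define
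\begin{align*}
X_k&=\{u\in X:\ u\circ R_{\pi/k}=-u\circ\kappa\},\\
X_\infty&=\{u\in X:\ u\circ R_t=u=-u\circ\kappa\text{ for all }t\},
\end{align*}
and for $k\leq\infty$ let $S_k$ be the infimum of $\|u\|^p/|u|_q^p$ on $X_k\setminus\{0\}$. The space $X_\infty$ contains the product of $P$ with any radial cut-off function, and $X_\infty\subset X_k$. Thus $S\leq S_k\leq S_\infty<\infty$. Every nonzero element of $X_k$ changes sign.

Each $X_k$ is the fixed space of a compact group of linear isometries which preserve $\phi_\infty$. Averaging over this group shows that $C_c^\infty\cap X_k$ is dense in $X_k$, and that for $u\in X_k$ the functional $\phi_\infty'(u)$ has the same norm as its restriction to $X_k$.

\begin{lemma}\label{average}
For $u\in X_k$ let $\bar u$ be the mean of $u\circ R_t$ over $t\in[0,2\pi]$. Then $\bar u\in X_\infty$, $\|\bar u\|\leq\|u\|$, and for $k\geq4$
$$|u-\bar u|_q\leq Ck^{-1/N}\|u\|.$$
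In particular $S_k\to S_\infty$.
\end{lemma}
\begin{proof}
The first two assertions are clear. For the third we may assume $u\in C_c^\infty$. The function $f=u-\bar u$ has period $2\pi/k$ and mean zero in $\arg\zeta$. By Wirtinger's inequality, $\int|f|^p|\zeta|^{-p}\leq Ck^{-p}\|f\|^p$. Let $\chi=\chi(\arg\zeta)$ be a cut-off function equal to $1$ on one period and supported in three periods, with $|\chi'|\leq Ck$. Then
$$
S\big(k^{-1}|f|_q^q\big)^{p/q}\leq S|\chi f|_q^p\leq\|\chi f\|^p\leq Ck^{-1}\|f\|^p .
$$
Since $1/p-1/q=1/N$, the estimate follows. It gives $S_k^{-1/p}\leq S_\infty^{-1/p}+Ck^{-1/N}$.
\end{proof}

\begin{lemma}\label{compact}
There is $k_0$ with the following property. Let $k_0\leq k_j\leq\infty$ and $k_j\to k\leq\infty$. If $v_j\in X_{k_j}$, $\phi'_\infty(v_j)\to0$ and $\|v_j\|^p\to S_k^{N/p}$, then after dilations a subsequence of $(v_j)$ converges in $\DR^{1,p}(\R^N)$ to a solution $v\in X_k$ of (\ref{eq}).
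\end{lemma}
\begin{proof}
We have $|v_j|_q^q\to S_k^{N/p}\in[S^{N/p},S_\infty^{N/p}]$. If $k_0$ is large, Lemma \ref{average} gives $\liminf|\bar v_j|_q>0$. Apply Sobolev's inequality on the annuli $D_i=\{2^i<|x|<2^{i+1}\}$, sum over $i\in\mathbb Z$, and use Hardy's inequality. This gives
$$|f|_q^q\leq C\|f\|^p\sup_i\|f\|_{L^q(D_i)}^{q-p},\qquad f\in\DR^{1,p}(\R^N).$$
After dilations, and along a subsequence, we may therefore assume that $\|\bar v_j\|_{L^q(D_0)}\geq c$ and $v_j\rightharpoonup v$. Then $\bar v_j\rightharpoonup\bar v$.

By \cite[Lemma I.1]{Lio}, any weak limit of the measures $|\bar v_j-\bar v|^q\,{\rm d}x$ is finite and purely atomic. It is invariant under $G$, the rotations $R_t$ and $O(l)$, and the group they generate has no finite orbit except the origin. Hence $\bar v_j\to\bar v$ in $L^q(D_0)$, and $v\neq0$. Moreover $v\in X_k$; if $k=\infty$ this follows from Lemma \ref{average}.

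By \cite[Theorem 2.1]{BM}, $\nabla v_j\to\nabla v$ almost everywhere along a subsequence, so $v$ solves (\ref{eq}). Thus $|v|_q^q=\|v\|^p\geq S_k|v|_q^p$, which gives $\|v\|^p\geq S_k^{N/p}=\lim\|v_j\|^p$. By uniform convexity the convergence is strong.
\end{proof}

Ekeland's principle and Lemma \ref{compact} show that for $k\geq k_0$ the infimum $S_k$ is attained by a solution $u=u_k$ of (\ref{eq}). The function $u_e+\sgn(P)|u_o|$ is locally Lipschitz, and it is obtained from $u$ by exchanging the values at some of the pairs $x,\kappa x$. It belongs to $X_k$ and has the same two norms as $u$, so it is again a minimizer and a solution. We can therefore choose $u_k$ so that
\begin{equation}\label{uk}
P\,(u_k)_o\geq0,\qquad\phi_\infty(u_k)=\tfrac1NS_k^{N/p}.
\end{equation}
By Lemma \ref{compact}, after dilating the $u_k$, a subsequence converges to a solution $U\in X_\infty$ with $PU\geq0$ and $\phi_\infty(U)=\frac1NS_\infty^{N/p}$. By the strong maximum principle $U>0$ in $\mathcal W$. Hence $U$ has exactly $2m$ nodal domains.

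\begin{lemma}\label{concave}
$S_k$ is a concave function of $k^2$.
\end{lemma}
\begin{proof}
Write $\zeta=se^{i\theta}$. The map $u\mapsto u(Z,se^{ik\theta},y)$ is a bijection between the compactly supported Lipschitz functions in $X_1$ and those in $X_k$. It preserves $|u|_q$, and it turns $\|u\|^p$ into
$$\int\big(|\nabla'u|^2+k^2s^{-2}|\partial_\theta u|^2\big)^{p/2},$$
where $\nabla'$ is the gradient in $(Z,s,y)$. Since $p<2$, $S_k$ is an infimum of concave functions of $k^2$.
\end{proof}

\section{Behaviour of solutions near the edge}\label{edge}
The edge $\Sigma=\{Q=0,\ Z\neq0\}$ is a smooth cone of codimension two. Its normal plane at $\xi=(Z,x')$ is parametrized isometrically by
$$\xi\oplus z=(Z+z\bar Z/|Z|,\ x'),\qquad z\in\CC .$$
At $\xi\oplus z$ we have $Q=2|Z|z$, and the first component has squared length $|Z|^2+|z|^2$. Near any compact part of $\Sigma$ the pair $(\xi,z)$ is a smooth system of coordinates, in which $\mathcal W$ is the wedge $0<\arg z<\pi/m$. If $u$ is $G$-invariant, $u_o(\xi\oplus z)$ is odd under the reflection in each of the $m$ lines ${\rm Im}\,z^m=0$. Moreover $u\circ\kappa=u\circ g\kappa$, where $g\in O(n)$ can be chosen so that $g\kappa\xi=\xi$. So estimates for $u$ on balls centred at $\xi$ pass to $u\circ\kappa$. We set
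$$z_*=\tfrac12e^{i\pi/(2m)},\qquad M(\xi,r)=u_o(\xi\oplus rz_*).$$

The \emph{cell} of size $\ell$ and centre $x_0'$ is the family of sets
$$\Ce_t=\{\ell/t<|Z|<t\ell,\ |x'-x'_0|<t\ell\},\qquad t\geq2.$$
In this section $\ell=1$, and constants do not depend on $x_0'$. We fix a point $x_*=(Z_*,x_0')\in\mathcal W$ with $|Z_*|=1$, and write $d(x)=\dist(x,\{P=0\})$.

We begin with a Carleson estimate; compare \cite{AS}.

\begin{lemma}\label{carleson}
Let $2\leq t<t'$ and $\Lambda>0$. Let $u\in C^1(\Ce_{t'})$ be $G$-invariant, with $Pu_o\geq0$ and $|\Delta_pu|\leq\Lambda|u|^{p-1}$. Then
\begin{equation}\label{car1}
\sup_{\Ce_t}|u|\leq C(\Lambda,t,t')\Big(|u(x_*)|+\sup_{\Ce_{t'}}|u_e|\Big).
\end{equation}
If $t'=6$ and $u_e\equiv0$, there are $K_0,\bar r>0$, depending only on $\Lambda$, such that
\begin{equation}\label{car2}
\sup_{B(\xi,2r)}|u|\leq K_0M(\xi,r)\qquad\text{for }\xi\in\Sigma\cap\Ce_5,\ r\leq\bar r.
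\end{equation}
\end{lemma}
\begin{proof}
Let $T=\sup|u_e|$. In $\mathcal W$ we have $u\geq-T$, so $\tilde u=u+2T\geq|u|$ and $|\Delta_p\tilde u|\leq\Lambda\tilde u^{p-1}$. The set $\mathcal W\cap\Ce_{t'}$ is connected, and $\partial\mathcal W$ is locally Lipschitz away from $\{Z=0\}$. Hence, with $t''=(t+t')/2$, every $x\in\mathcal W\cap\Ce_{t''}$ is joined to $x_*$ by a Harnack chain of at most $C(1+|\log d(x)|)$ balls. Harnack's inequality \cite{Se,Tr} gives, for some $\nu>0$,
$$|u(x)|\leq Cd(x)^{-\nu}(|u(x_*)|+T).$$
By $G$-invariance and the identity $u\circ\kappa=2u_e-u$, this bound holds in all of $\Ce_{t''}$. For small $s>0$ the function $d^{-\nu s}$ is integrable. The local maximum principle, which holds with any exponent $s>0$, gives $\sup_{\Ce_t}|u|\leq C(\int_{\Ce_{t''}}|u|^s)^{1/s}$, and (\ref{car1}) follows. The same argument in a ball $B(\xi,Cr)$, rescaled to unit size, with $\xi\oplus rz_*$ in place of $x_*$, proves (\ref{car2}).
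\end{proof}

In $\CC\times\R^{N-2}$ let $W=\{0<\arg z<\pi/m\}$. Let $h=h(z)$ be the $p$-harmonic function of \cite{Ar} which is homogeneous of degree $\alpha$, positive in $W$ and odd across the walls ${\rm Im}\,z^m=0$, with $h(z_*)=1$. By homogeneity and Hopf's lemma, $\nabla h\neq0$ for $z\neq0$. We use the boundary Harnack theorem of Lewis and Nystr\"om \cite[Theorem 2]{LN} for the Lipschitz domain $W$: \emph{if $f$ is positive and $p$-harmonic in $W\cap B_1$ and vanishes continuously on $\partial W\cap B_1$, then $\log(f/h)$ is H\"older continuous in $W\cap B_c$. The radius $c$, the exponent and the bound on the seminorm do not depend on $f$.}

Let $\mathcal S(\Lambda)$ be the set of $G$-invariant functions $u\in C^1(\Ce_6)$ such that
$$|u|\leq1,\qquad Pu_o\geq0,\qquad-\Delta_pu=\mu|u|^{q-2}u\quad\text{for some }\mu\in[0,\Lambda].$$
Put $K=2K_0+\sup_{B_2}|h|$. The next lemma says that $u$ decays like $h$ towards the edge for as long as its even part is nearly constant.

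\begin{lemma}\label{step}
Given $\Lambda>0$ and $\eps\in(0,1/2)$, there are $\lambda\in(0,1/10)$ and $\eta,c,C>0$ with the following property. Let $u\in\mathcal S(\Lambda)$, $\xi\in\Sigma\cap\Ce_4$, $r\leq\eta$ and $M=M(\xi,r)$. Assume that
\begin{itemize}
\item[$(a_r)$] $M>0$ and $|u-u(\xi)|\leq KM$ in $B(\xi,2r)$,
\item[$(b_r)$] $|\nabla u_e|\leq\eta M/r$ in $B(\xi,r)$.
\end{itemize}
Then $(a_{\lambda r})$ holds, and
\begin{itemize}
\item[$i)$] $\hat u=(u(\xi+r\,\cdot)-u(\xi))/M$ satisfies $\|\hat u\|_{C^{1,\beta}(B_{3/2})}\leq C$;
\item[$ii)$] $\lambda^{\alpha+\eps}M\leq M(\xi,\lambda r)\leq\lambda^{\alpha-\eps}M$;
\item[$iii)$] $|u_o|\geq cM|\sin(m\arg z)|$ and $|\nabla u|\geq cM/r$ at $\xi\oplus z$, for $\lambda^2r\leq|z|\leq\lambda r$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $-\Delta_p\hat u=F$, where $F=\mu r^pM^{1-p}(|u|^{q-2}u)(\xi+r\,\cdot)$. We claim that
\begin{equation}\label{source}
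|F|\leq C(r^p+\eta^{p-1})\qquad\text{in }B_2,
\end{equation}
with $C=C(\Lambda)$. If $|u(\xi)|\leq2KM$, this follows from $|u|^{q-1}\leq|u|^{p-1}\leq(3KM)^{p-1}$. Otherwise $u$ and $u\circ\kappa$ lie between $u(\xi)/2$ and $3u(\xi)/2$ in $B(\xi,2r)$. Then $u$ and $-u\circ\kappa=u-2u_e$ solve the same equation and have opposite signs. Subtract the two equations and test with a cut-off function supported in $B(\xi,r)$. Since $\xi'\mapsto|\xi'|^{p-2}\xi'$ is H\"older continuous with exponent $p-1$, $(b_r)$ gives
$$\mu|u(\xi)|^{q-1}\leq Cr^{-1}(\eta M/r)^{p-1}.$$
This proves (\ref{source}), and $i)$ follows.

Next we choose $\lambda$. Let $f$ be $p$-harmonic in $B_1$, odd across the walls and nonnegative in $W$, with $f(z_*,0)=1$. By the theorem of Lewis and Nystr\"om and Harnack's inequality, $f/h$ has a limit $L\in[C^{-1},C]$ at the origin, and the convergence is uniform in $f$. By the $C^{1,\beta}$ estimates,
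$$\|\lambda^{-\alpha}f(\lambda\,\cdot)-Lh\|_{C^1(B_3)}\to0\qquad\text{as }\lambda\to0,$$
uniformly in $f$. So we can fix $\lambda<1/10$ such that every such $f$ satisfies
\begin{equation}\label{model}
\begin{gathered}
\lambda^{\alpha+\eps}<f(\lambda z_*,0)<\lambda^{\alpha-\eps},\qquad\sup_{B_{2\lambda}}|f|<Kf(\lambda z_*,0),\\
\nabla_zf(z,0)\neq0\quad\text{for }\lambda^2\leq|z|\leq\lambda.
\end{gathered}
\end{equation}

Suppose that the lemma fails for this $\lambda$, along a sequence with $\eta\to0$ and $c\to0$. Rotate each $\hat u$ so that the normal plane at $\xi$ becomes the $z$-plane. By $i)$ and (\ref{source}), a subsequence of $\hat u$ converges in $C^1(\overline{B_1})$ to a $p$-harmonic function $f$. By $(b_r)$ and $u_e(\xi)=u(\xi)$, the functions $u_o(\xi+r\,\cdot)/M$ have the same $C^1$ limit. As $r\to0$, the rescaled normal coordinates converge to Cartesian ones. Hence $f$ is as in the previous paragraph, and it satisfies (\ref{model}).

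Far enough along the sequence, (\ref{model}) gives $(a_{\lambda r})$, $ii)$ and the gradient bound in $iii)$. It also gives the first bound in $iii)$, because on the normal plane $u_o$ vanishes on the lines ${\rm Im}\,z^m=0$, these lines are the zero set of $f$, and $\nabla_zf\neq0$ on them. This is a contradiction.
\end{proof}

\section{Instability at the edge and proof of Theorem \ref{index}}
For $s\in(1,2]$, and scalars or vectors $A,B$, set
$$\Phi_s(A,B)=(|A|+|B|)^{s-2}|B|^2.$$
We use the standard inequalities
\begin{equation}\label{taylor}
c\,\Phi_s(A,B)\leq|A+B|^s-|A|^s-s|A|^{s-2}A\cdot B\leq C\,\Phi_s(A,B),
\end{equation}
together with
\begin{equation}\label{interp}
\Phi_s(A,B)\leq|A|^{s-\sigma}|B|^\sigma\ \text{ for }s\leq\sigma\leq2,\qquad
\Phi_s(A,B)\geq\tfrac12|B|^s\ \text{ if }|A|\leq|B|.
\end{equation}

\begin{lemma}\label{order}
Let $\Gamma\subset\Sigma$ be compact and $\eps\in(0,1/2)$. For $\xi\in\Gamma$ and small $|z|$,
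$$|U(\xi\oplus z)|\leq C|z|^{\alpha-\eps},\qquad|\nabla U(\xi\oplus z)|\geq c|z|^{\alpha-1+\eps},$$
where $c,C$ depend on $\Gamma$ and $\eps$.
\end{lemma}
\begin{proof}
After a covering and a dilation we may assume that $\Gamma\subset\Ce_2$, for a cell of size one. A positive multiple of $U$ belongs to some $\mathcal S(\Lambda)$. Since $U_e=0$, $(b_r)$ always holds, and $(a_r)$ holds for small $r$ by (\ref{car2}). Now apply Lemma \ref{step} with the radii $\lambda^jr$, $j\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{index}]
The nodal domains were counted in Section \ref{classes}. Let $\sigma_0<\tau<\sigma<\sigma_1$. Lemma \ref{order} with a small $\eps$ has two consequences:
\begin{equation}\label{two}
\begin{gathered}
|\nabla U|^{p-\sigma}\text{ is integrable near each compact subset of }\Sigma,\\
|\mathcal O'\cap\{|U|\leq t\}|\geq c\,t^{\tau-q}\text{ for small }t,\text{ if $\mathcal O'$ is open and meets }\Sigma .
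\end{gathered}
\end{equation}
Shrink $\mathcal O$ so that $|\nabla U|^{p-\sigma}\in L^1(\mathcal O)$. Let $V$ be spanned by $\psi_1,\dots,\psi_j\in C_c^\infty(\mathcal O)$, with disjoint supports, each equal to $1$ near some point of $\Sigma$. Let $\psi=\sum t_i\psi_i$, with $t=\max|t_i|>0$ small. Since $\phi'_\infty(U)=0$, (\ref{taylor})--(\ref{two}) give
$$
\phi_\infty(U+\psi)-\phi_\infty(U)\leq C\int\Phi_p(\nabla U,\nabla\psi)-c\int\Phi_q(U,\psi)\leq Ct^\sigma-ct^\tau<0.
$$
\end{proof}

\begin{remark}\label{finite}
Theorem \ref{index} has no analogue when $p\leq2<q$. In that case, for any solution $u$ and $\|\psi\|\leq1$, (\ref{taylor}) and H\"older's inequality give
$$\phi_\infty(u+\psi)-\phi_\infty(u)\geq c\|\psi\|^2-C\int|u|^{q-2}\psi^2-C\|\psi\|^q,$$
with $c=c(u)>0$. The integral is a weakly continuous quadratic form, so $u$ is a strict local minimum along a subspace of finite codimension.
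\end{remark}

The same computation gives the lower bound in Theorem \ref{sequence}.

\begin{lemma}\label{lower}
For every $\eps>0$ there is $c>0$ such that $S_\infty-S_k\geq ck^{-b-\eps}$ for all $k\geq1$.
\end{lemma}
\begin{proof}
Choose $\sigma_0<\tau<\sigma<\sigma_1$ with $\sigma\tau/(\sigma-\tau)\leq b+\eps$. Let $\chi\in C_c^\infty(\{\zeta\neq0\})$ depend only on $|Z|,|Q|,|\zeta|,|y|$ and be equal to $1$ near some point of $\Sigma$. By (\ref{two}) we can arrange that $|\nabla U|^{p-\sigma}$ is integrable on its support. With $\psi=\chi\cos(k\arg\zeta)$ we have $U+t\psi\in X_k$.

When (\ref{taylor}) is integrated the linear terms vanish, because $U$ is odd and $\psi$ is even under $\kappa$. Moreover $U$ does not depend on $\arg\zeta$, and $|\cos(k\arg\zeta)|\geq1/2$ on two thirds of each circle. Hence, for small $t>0$ and with constants independent of $k$,
$$\|U+t\psi\|^p\leq\|U\|^p+C(kt)^\sigma,\qquad|U+t\psi|_q^q\geq|U|_q^q+ct^\tau.$$
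Thus $S_k\leq S_\infty+C(kt)^\sigma-ct^\tau$. Take for $t$ a small multiple of $k^{-\sigma/(\sigma-\tau)}$.
\end{proof}

\section{The energy defect and proof of Theorem \ref{sequence}}

\subsection{An estimate in one cell}
Given $k$, we define the \emph{frequency} of a cell to be $\omega=k\ell/(\ell+|x_0'|)$. In a cell of size one, the arc $\{R_tx:0\leq t\leq\pi/k\}$ has length at most $C/\omega$ for $x\in\Ce_8$. If $u\in X_k\cap C^1$, then $2u_e=u-u\circ R_{\pi/k}$ and $u_e\circ R_{\pi/k}=-u_e$. Therefore
\begin{equation}\label{arc}
|u_e(x)|\leq\frac C\omega\,\frac k\pi\int_0^{\pi/k}|\nabla f(R_tx)|\,{\rm d}t,\qquad x\in\Ce_8,
\end{equation}
both for $f=u$ and for $f=u_e$.

\begin{prop}\label{cell}
Given $\Lambda,\eps_0>0$, there are $\omega_0$ and $C$ with the following property. Consider a cell of size one and frequency $\omega\geq\omega_0$. Let $u\in X_k\cap C^1(\R^N)$ restrict to an element of $\mathcal S(\Lambda)$, and let $|u(x_*)|\geq1/\Lambda$. Then
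$$
\int_{\Ce_2}\Phi_q(u_o,u_e)\leq\eps_0\int_{\Ce_5}\Phi_p(\nabla u_o,\nabla u_e)+C\omega^{-b+\eps_0}.
$$
\end{prop}
\begin{proof}
Write $v=u_o$, $w=u_e$ and $E=\int_{\Ce_5}\Phi_p(\nabla v,\nabla w)$. Choose $\eps\in(0,1/2)$ so small that
$$
\tau=q+\frac2{\alpha+2\eps},\qquad\sigma=p+\frac2{\alpha-1-\eps}
$$
satisfy $\sigma\tau/(\sigma-\tau)\geq b-\eps_0$. Note that now $\tau<\sigma_0<\sigma_1<\sigma$. Let $\lambda,\eta$ be given by Lemma \ref{step}, and let $\rho\leq\min\{\eta,\bar r\}$ be a small radius, to be fixed at the end. Constants written $c,C$ do not depend on $\rho$, and $o(1)$ refers to $\omega\to\infty$ with $\rho$ fixed. Set $r_j=\lambda^j\rho$ and
$$T=\{\xi\oplus z:\ \xi\in\Sigma\cap\Ce_3,\ |z|<r_1\}.$$

\emph{Step 1: away from the edge.} The functions $u$ are bounded in $C^{1,\beta}_{\rm loc}(\Ce_6)$. By (\ref{arc}), $\|w\|_{C^1(\Ce_5)}=o(1)$. So, after a translation in $x'$, any sequence of them with $\omega\to\infty$ has a subsequence converging in $C^1_{\rm loc}(\Ce_6)$ to an element of $\mathcal S(\Lambda)$ with zero even part. The limit does not vanish at $x_*$. It is therefore positive in $\mathcal W$, it satisfies (\ref{car2}), and by Hopf's lemma its gradient does not vanish on $\{P=0\}\setminus\Sigma$. Recall that $v=0$ on $\{P=0\}$. It follows that for large $\omega$
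\begin{equation}\label{start}
\begin{gathered}
(a_\rho)\text{ holds and }M(\xi,\rho)\geq c_\rho\quad\text{for all }\xi\in\Sigma\cap\Ce_4,\\
|v|\geq c_\rho\,d\quad\text{in }\Ce_2\setminus T.
\end{gathered}
\end{equation}
Away from $\Sigma$ the set $\{P=0\}\cap\Ce_3$ is a smooth hypersurface, and $q-2>-1$. The one-dimensional Sobolev inequality along its normals gives, for every $\theta>0$,
$$\int_{\Ce_2\setminus T}d^{\,q-2}w^2\leq\theta\int_{\Ce_3}|\nabla w|^2+C_{\theta,\rho}\int_{\Ce_3}w^2.$$
By (\ref{arc}), $\int_{\Ce_3}w^2\leq C\omega^{-2}\int_{\Ce_4}|\nabla w|^2$. Since the gradients are bounded, $\int_{\Ce_4}|\nabla w|^2\leq CE$. As $\Phi_q(v,w)\leq|v|^{q-2}w^2$, we obtain
\begin{equation}\label{outer}
\int_{\Ce_2\setminus T}\Phi_q(v,w)\leq o(1)E .
\end{equation}

\emph{Step 2: a stopping radius.} For $\xi\in\Sigma\cap\Ce_4$ put $M_j=M(\xi,r_j)\leq1$ and $g_j=M_j/r_j$. Let $J=J(\xi)\leq\infty$ be the first $j$ for which $(b_{r_j})$ fails. By (\ref{start}) and induction, Lemma \ref{step} applies with $r=r_j$ for every $j<J$. For large $\omega$ we have $J\geq2$, since $\nabla w=o(1)$. For finite $j\leq J$,
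\begin{equation}\label{decay}
M_j\geq c_\rho r_j^{\alpha+\eps},\qquad g_j\leq C_\rho r_j^{\alpha-1-\eps},
\end{equation}
and $g_{j+1}\leq\lambda^{1/2}g_j$ for $j<J$. Define
$$H(\xi)=g_J^p\,r_J^2\quad\text{if }J<\infty,\qquad H(\xi)=0\quad\text{if }J=\infty.$$
We claim that
\begin{equation}\label{vitali}
\int_{\Sigma\cap\Ce_4}H\leq CE .
\end{equation}
If $J(\xi)<\infty$, write $r_\xi=r_J$ and $g_\xi=g_J$. By Lemma \ref{step} with $r=r_{J-1}$, in $B(\xi,10r_\xi)$ the gradients of $v$ and $w$ are bounded by $Cg_\xi$, and their $C^\beta$ seminorms by $Cg_\xi r_\xi^{-\beta}$. Also $|\nabla w|>\eta g_\xi$ at some point of $B(\xi,r_\xi)$. Hence
$$\int_{B(\xi,2r_\xi)}\Phi_p(\nabla v,\nabla w)\geq c\,g_\xi^pr_\xi^N=c\,H(\xi)r_\xi^{N-2}.$$
Going through the radii in decreasing order, select disjoint balls $B(\xi_i,2r_{\xi_i})$ such that every $B(\xi,2r_\xi)$ meets a selected ball with $r_{\xi_i}\geq r_\xi$. Then $B(\xi,r_\xi)\subset B(\xi_i,5r_{\xi_i})$. Since $v(\xi)=0$, the gradient bound in the larger ball gives $g_\xi\leq Cg_{\xi_i}$, and so $H(\xi)\leq CH(\xi_i)$. Therefore $\int H\leq C\sum_iH(\xi_i)r_{\xi_i}^{N-2}\leq CE$, which is (\ref{vitali}).

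\emph{Step 3: the trace on the edge.} If $J<\infty$, then $|\nabla w(\xi)|\leq Cg_J$, and (\ref{decay}) gives $|\nabla w(\xi)|^\sigma\leq C_\rho H(\xi)$. If $J=\infty$, then $|\nabla w(\xi)|\leq Cg_j$ for all $j$, so $\nabla w(\xi)=0$. The rotations $R_t$ preserve $\Sigma$. By (\ref{arc}) and (\ref{vitali}),
\begin{equation}\label{trace}
\int_{\Sigma\cap\Ce_3}|w|^\sigma\leq C_\rho\,\omega^{-\sigma}E .
\end{equation}

\emph{Step 4: the normal discs.} Fix $\xi\in\Sigma\cap\Ce_3$ and put $w_0=w(\xi)$. In this step all integrals are taken in the variable $z$, on the disc $D=\{|z|<r_1\}$. Let
$$E(\xi)=H(\xi)+\int_D\Phi_p(\nabla v,\nabla w).$$
We claim that
\begin{equation}\label{disc}
\int_D\Phi_q(v,w)\leq C_\rho|w_0|^\tau+C\rho^pE(\xi).
\end{equation}
For $1\leq j<J$ let $A_j=\{r_{j+1}<|z|<r_j\}$, and let $w_j$ be the mean of $w$ on $A_j$. By Lemma \ref{step} with $r=r_{j-1}$,
$$|v|\geq cM_j|\sin(m\arg z)|,\qquad\Phi_p(\nabla v,\nabla w)\geq c\,g_j^{p-2}|\nabla w|^2\qquad\text{on }A_j.$$
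If $J<\infty$, we also have $|w-w_0|\leq CM_J$ for $|z|\leq r_{J-1}$, and $M_J^2=g_J^{2-p}H(\xi)$. We use Poincar\'e's inequality on pairs of consecutive annuli, and then the geometric decay of $g_i$. With the convention $M_\infty=0$, this gives
$$
|w_j-w_0|+\|\nabla w\|_{L^2(A_j)}\leq C\sum_{j\leq i<J}\|\nabla w\|_{L^2(A_i)}+CM_J\leq Cg_j^{1-p/2}E(\xi)^{1/2}.
$$
The function $|\sin|^{q-2}$ belongs to $L^s_{\rm loc}$ for some $s>1$. By the H\"older and Sobolev-Poincar\'e inequalities in the plane,
$$
\int_{A_j}|v|^{q-2}(w-w_0)^2\leq CM_j^{q-2}r_j^2\,g_j^{2-p}E(\xi)=CM_j^{q-p}r_j^pE(\xi)\leq Cr_j^pE(\xi).
$$
Now $\Phi_q(v,w)\leq4\Phi_q(v,w_0)+4\Phi_q(v,w-w_0)$. Since $q<\tau<2$ and $\tau-q<1$, (\ref{interp}) yields
$$\int_{A_j}\Phi_q(v,w)\leq CM_j^{q-\tau}r_j^2|w_0|^\tau+Cr_j^pE(\xi).$$
If $J<\infty$, the same bound with $j=J$ holds for the integral over $\{|z|<r_J\}$. Indeed, there
$$\Phi_q(v,w)\leq|w|^q\leq C(|w_0|^q+M_J^q)\leq CM_J^{q-\tau}|w_0|^\tau+CM_J^q,$$
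and $M_J^qr_J^2\leq M_J^pr_J^2=r_J^pH(\xi)$. Finally, $\sum_{j\leq J}M_j^{q-\tau}r_j^2\leq C_\rho$ by (\ref{decay}), because $(\tau-q)(\alpha+\eps)<2$. Summing over $j$ gives (\ref{disc}).

\emph{Step 5: conclusion.} Integrate (\ref{disc}) over $\Sigma\cap\Ce_3$. By (\ref{outer}), (\ref{vitali}), (\ref{trace}) and H\"older's inequality,
$$\int_{\Ce_2}\Phi_q(v,w)\leq(C\rho^p+o(1))E+C_\rho\,\omega^{-\tau}E^{\tau/\sigma}.$$
Fix $\rho$ with $C\rho^p\leq\eps_0/4$, and then $\omega_0$ so that $o(1)\leq\eps_0/4$. By Young's inequality the last term is at most $\eps_0E/2+C_{\rho,\eps_0}\,\omega^{-\sigma\tau/(\sigma-\tau)}$.
\end{proof}

\subsection{Proof of Theorem \ref{sequence}}
\begin{proof}[Proof of $i)$]
By Lemmas \ref{average} and \ref{lower}, $S_k\to S_\infty$ and $S_k<S_\infty$. If $S_{k+1}\leq S_k$ for some $k$, Lemma \ref{concave} would give $S_j\leq S_k$ for all $j\geq k$, which is impossible. So $S_k$ is strictly increasing, and $i)$ follows from (\ref{uk}) and the construction of $U$.
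\end{proof}

\begin{proof}[Proof of $ii)$]
The difference $\phi_\infty(U)-\phi_\infty(u_k)$ is comparable to $S_\infty-S_k$, so the lower bound follows from Lemma \ref{lower}. For the upper bound write $u=u_k$, $v=u_o$, $w=u_e$ and
$$\mathcal A=\int_{\R^N}\Phi_p(\nabla v,\nabla w),\qquad\mathcal B=\int_{\R^N}\Phi_q(v,w).$$
Let $|v|^*$ be the Steiner symmetrization of $|v|$ in the variable $\zeta\in\R^2$. It preserves the $L^q$ norm and does not increase the gradient norm \cite{BS}. Since $P$ does not depend on $\zeta$, we have $\sgn(P)|v|^*\in X_\infty$. Hence $\|v\|^p\geq S_\infty|v|_q^p$; by density it suffices to check this for smooth compactly supported $v$.

The functions $v+w=u$ and $v-w=-u\circ\kappa$ have the same norms, so (\ref{taylor}) gives
$$\|u\|^p\geq\|v\|^p+c\mathcal A,\qquad0\leq|u|_q^q-|v|_q^q\leq C\mathcal B.$$
Since $|u|_q^q\geq S^{N/p}$, it follows that $S_k|u|_q^p=\|u\|^p\geq S_\infty|u|_q^p+c\mathcal A-C\mathcal B$. Thus
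\begin{equation}\label{defect}
S_\infty-S_k+\mathcal A\leq C\mathcal B .
\end{equation}

To estimate $\mathcal B$ we need a pointwise bound. By Lemma \ref{compact} the family $\{u_k\}$ is precompact up to dilations. Hence $\int_{B(x,\theta|x|)}|u_k|^q\to0$ as $\theta\to0$, uniformly in $x$ and $k$. Moser's iteration, which for the critical equation applies uniformly on balls where the $L^q$ norm is small (see \cite[Appendix E]{Pe} and \cite{Se}), gives
\begin{equation}\label{point}
|u(x)|\leq Cr^{-N/q}\|u\|_{L^q(B(x,r))}\qquad\text{for }0<r\leq|x|/2,
\end{equation}
with $C$ independent of $k$.

Consider the cells with $\ell\in2^{\mathbb Z}$ and $x_0'\in\ell\,\mathbb Z^{2+l}$. The sets $\Ce_2$ cover $\{Z\neq0\}$, and the sets $\Ce_8$ have bounded overlap. For each cell put $a_t=\ell^{N/q}\sup_{\Ce_t}|u|$. By (\ref{point}),
\begin{equation}\label{suma}
\sum_{\rm cells}a_7^q\leq C .
\end{equation}
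Moreover $\int_{\Ce_2}\Phi_q(v,w)\leq\int_{\Ce_2}|w|^q\leq\int_{\Ce_2}|u|^q$. Let $\gamma=b/(2n+b)$, so that $2n\gamma=(1-\gamma)b=b'$. We distinguish three kinds of cells.

\emph{Cells with $\omega<k^{1-\gamma}$.} Their sets $\Ce_2$ lie in the cone $\{|Z|\leq Ck^{-\gamma}|x|\}$, which fills a fraction at most $Ck^{-2n\gamma}$ of each dyadic annulus. By (\ref{point}) with $r=|x|/2$, they contribute at most $Ck^{-b'}$ to $\mathcal B$.

\emph{Cells with $a_6\leq k^{-b}a_7$.} By (\ref{suma}) they contribute at most $Ck^{-bq}\leq Ck^{-b'}$.

\emph{The remaining cells.} The equation, the frequency and both integrals are invariant under dilations, so we may assume $\ell=1$. Then $|\Delta_pu|\leq C|u|^{p-1}$ in $\Ce_7$. By (\ref{car1}), (\ref{arc}) and the interior gradient estimate, for $6\leq t<t'\leq7$ and large $k$,
$$a_t\leq C_{t,t'}\big(|u(x_*)|+k^{\gamma-1}a_{t'}\big).$$
Iterating this a fixed number of times, we get
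$$a_6\leq C|u(x_*)|+Ck^{-2b}a_7\leq C|u(x_*)|+Ck^{-b}a_6 .$$
So $a_6\leq C|u(x_*)|$ for large $k$. Proposition \ref{cell} now applies to $u/a_6$, with $\mu=a_6^{q-p}$ and with $\Lambda$ independent of $k$, of the cell and of $\eps_0$. It gives
$$\int_{\Ce_2}\Phi_q(v,w)\leq\eps_0a_6^{q-p}\int_{\Ce_5}\Phi_p(\nabla v,\nabla w)+C_{\eps_0}a_6^q\,k^{-b'+\eps_0}.$$

Summing over all cells and using (\ref{suma}), we obtain $\mathcal B\leq C\eps_0\mathcal A+C_{\eps_0}k^{-b'+\eps_0}$ for large $k$, with $C$ independent of $\eps_0$. For every small $\eps_0$, (\ref{defect}) then gives $S_\infty-S_k\leq C_{\eps_0}k^{-b'+\eps_0}$.
\end{proof}

\section{Palais-Smale levels and proof of Theorem \ref{levels}}
The following fact is standard.

\begin{lemma}\label{sums}
Every nonempty finite sum of elements of $\mathcal E$ belongs to $\mathcal L$.
\end{lemma}
\begin{proof}
Let $v_1,\dots,v_j$ be nontrivial solutions to (\ref{eq}). Approximate each of them in $\DR^{1,p}(\R^N)$ by functions in $C_c^\infty$. Dilate and translate the approximations so that their supports lie in $j$ disjoint balls of $\Omega$, whose radii tend to zero. Let $(f_i)$ be the sequence of their sums. Then $\phi_\infty(f_i)\to\phi_\infty(v_1)+\dots+\phi_\infty(v_j)$ and $\phi_\infty'(f_i)\to0$. The same holds for $\phi$, because the $L^{N/p}$ norm of $a$ on the support of $f_i$ tends to zero. Since $f_i\rightharpoonup0$ and $\|f_i\|\geq c$, no subsequence converges.
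\end{proof}

\begin{proof}[Proof of Theorem \ref{levels}]
Fix $m$ as in Remark \ref{range}. For large $N$ both {\bf (H)} and $N\geq b^2+5$ hold. Then $b-b'=b^2/(2n+b)<1$, and we can choose $\vartheta>1$ with $\vartheta b<1+b'$. Put
$$e_k=\phi_\infty(u_k),\qquad e_\infty=\phi_\infty(U),\qquad t_k=e_\infty-e_k,\qquad t_\infty=0.$$
By Lemma \ref{concave}, with $i=\lfloor k/2\rfloor$,
$$S_{k+1}-S_k\leq\frac{2k+1}{k^2-i^2}\,(S_k-S_i)\leq\frac Ck\,(S_\infty-S_i).$$
The two bounds in Theorem \ref{sequence} $ii)$, with $\eps$ small, now give
$$0<t_k-t_{k+1}\leq Ck^{-1-b'+\eps}\leq t_{k+1}^{\vartheta}\qquad\text{for large }k.$$
Hence there is $\bar t\in(0,1)$ such that for every $t\in[0,\bar t\,]$ some $k\leq\infty$ satisfies $0\leq t-t_k\leq t^\vartheta$. Let $\mathcal E_j$ be the set of sums of $j$ of the numbers $e_k$, $k_0\leq k\leq\infty$, with repetitions allowed. Applying the last inequality $j$ times, each time to the remainder, we find
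\begin{equation}\label{dense}
\dist(je_\infty-t,\ \mathcal E_j)\leq t^{\vartheta^j}\qquad\text{for }0\leq t\leq\bar t.
\end{equation}

With $r=t^{\vartheta^j}$, the closed $r$-neighbourhood of $\mathcal E_j$ thus contains an interval of length $t$. So at least $t/(3r)$ intervals of length $r$ are needed to cover $\mathcal E_j$, and
$$\underline{\dim}_M\,\mathcal E_j\geq1-\vartheta^{-j}.$$
The case $j=1$ is $i)$. By Lemma \ref{sums}, $\mathcal E_j\subset\mathcal L\cap[0,je_\infty]$, and $ii)$ follows.

To prove $iii)$, fix $k$ with $0<t_k\leq\bar t$. The sums of $i$ numbers taken from $\{e_k,e_\infty\}$ form a progression from $ie_k$ to $ie_\infty$ with step $t_k$, and these ranges overlap for large $i$. Hence there is $c_1$ such that every closed interval of length $\bar t$ in $[c_1,\infty)$ contains a finite sum of elements of $\mathcal E$. Given a large $c$, let $j=\lfloor(c-c_1)/e_\infty\rfloor$. Choose such a sum of the form $s=c-je_\infty+t$, with $0\leq t\leq\bar t$. Then $s+\mathcal E_j\subset\mathcal L$, and (\ref{dense}) gives
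$$\dist(c,\mathcal L)\leq\bar t^{\ \vartheta^j}.$$
This is $iii)$, with any $\delta<(\log\vartheta)/e_\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} H. Aikawa and N. Shanmugalingam, Carleson-type estimates for $p$-harmonic functions and the conformal Martin boundary of John domains in metric measure spaces, Michigan Math. J. 53 (2005), 165--188.

\bibitem{Ar} G. Aronsson, Construction of singular solutions to the $p$-harmonic equation and its limit equation for $p=\infty$, Manuscripta Math. 56 (1986), 135--158.

\bibitem{BM} L. Boccardo and F. Murat, Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations, Nonlinear Anal. 19 (1992), 581--597.

\bibitem{BF} L. Brasco and G. Franzina, A pathological example in nonlinear spectral theory, Adv. Nonlinear Anal. 8 (2019), 707--714.

\bibitem{BS} F. Brock and A. Yu. Solynin, An approach to symmetrization via polarization, Trans. Amer. Math. Soc. 352 (2000), 1759--1796.

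\bibitem{CL} M. Clapp and L. Lopez Rios, Entire nodal solutions to the pure critical exponent problem for the $p$-Laplacian, J. Differential Equations 265 (2018), 891--905.

\bibitem{Cl} D. C. Clark, A variant of the Lusternik-Schnirelman theory, Indiana Univ. Math. J. 22 (1972), 65--74.

\bibitem{Co} C. V. Coffman, A nonlinear boundary value problem with many positive solutions, J. Differential Equations 54 (1984), 429--437.

\bibitem{DB} E. DiBenedetto, $C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations, Nonlinear Anal. 7 (1983), 827--850.

\bibitem{Di} W. Ding, On a conformally invariant elliptic equation on $\R^n$, Comm. Math. Phys. 107 (1986), 331--335.

\bibitem{FMW} A. Farina, C. Mercuri and M. Willem, A Liouville theorem for the $p$-Laplacian and related questions, Calc. Var. Partial Differential Equations 58 (2019); arXiv:1711.11552.

\bibitem{FPS} J. Fern\'andez Bonder, J. P. Pinasco and A. Salort, On the spectrum of the Dirichlet $p$-Laplacian, arXiv:2612.42823.

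\bibitem{Le} P. Le, Sharp Liouville thresholds and endpoint rigidity for finite Morse index solutions of the $p$-Laplace Lane--Emden equation, arXiv:2610.02751.

\bibitem{LN} J. L. Lewis and K. Nystr\"om, Boundary behavior and the Martin boundary problem for $p$ harmonic functions in Lipschitz domains, Ann. of Math. 172 (2010), 1907--1948.

\bibitem{Li} Y. Y. Li, Existence of many positive solutions of semilinear elliptic equations on annulus, J. Differential Equations 83 (1990), 348--367.

\bibitem{Lio} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The limit case, part 1, Rev. Mat. Iberoamericana 1 (1985), 145--201.

\bibitem{M1} C. Mercuri, Unique continuation, nonexistence and bubbling for the critical $p$-Laplace equation in the plane, arXiv:2609.34204.

\bibitem{M2} C. Mercuri, Unique continuation, nonexistence and bubbling for the critical $p$-Laplace equation II: the degenerate elliptic case and higher dimensions, arXiv:2611.06694.

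\bibitem{MP} C. Mercuri and K. Perera, New multiplicity results for critical $p$-Laplacian problems, arXiv:2105.11379.

\bibitem{MW} C. Mercuri and M. Willem, A global compactness result for the $p$-Laplacian involving critical nonlinearities, Discrete Contin. Dyn. Syst. 28 (2010), 469--493.

\bibitem{Pe} I. Peral, Multiplicity of solutions for the $p$-Laplacian, lecture notes, ICTP, Trieste, 1997.

\bibitem{Sc} B. Sciunzi, Classification of positive $\DR^{1,p}(\R^N)$-solutions to the critical $p$-Laplace equation in $\R^N$, Adv. Math. 291 (2016), 12--23.

\bibitem{Se} J. Serrin, Local behavior of solutions of quasi-linear equations, Acta Math. 111 (1964), 247--302.

\bibitem{St} M. Struwe, A global compactness result for elliptic boundary value problems involving limiting nonlinearities, Math. Z. 187 (1984), 511--517.

\bibitem{To} P. Tolksdorf, Regularity for a more general class of quasilinear elliptic equations, J. Differential Equations 51 (1984), 126--150.

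\bibitem{Tr} N. S. Trudinger, On Harnack type inequalities and their application to quasilinear elliptic equations, Comm. Pure Appl. Math. 20 (1967), 721--747.

\bibitem{Va} J. L. V\'azquez, A strong maximum principle for some quasilinear elliptic equations, Appl. Math. Optim. 12 (1984), 191--202.

\bibitem{Ve} J. V\'etois, A priori estimates and application to the symmetry of solutions for critical $p$-Laplace equations, J. Differential Equations 260 (2016), 149--161.

\end{thebibliography}

\end{document}
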